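\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the hard--edge asymptotics\\ of the Jacobi growth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerenzia and Kuan showed that the Jacobi growth process is determinantal for all $\alpha,\beta>-1$, and that its limits near the wall are the discrete Jacobi kernel and the hard--edge Pearcey kernel. We give an elementary proof of these results, starting from the jump rates.

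The main observation is that the time reversal of the dynamics with respect to a product weight is the same dynamics turned upside down. This gives the law at a fixed time. The kernel is then verified through two linear relations, and both limits follow from estimates on an explicit circle.
\end{abstract}

The hard--edge Pearcey kernel is built from the Bessel function $J_\beta$. Its fixed--time versions were found by Desrosiers--Forrester \cite{DF} in random matrix theory and by Kuijlaars, Mart\'inez-Finkelshtein and Wielonsky \cite{KMW} for squared Bessel paths. The general multi--time formula is due to Delvaux--Vet\H{o} \cite{DV}. The kernel also governs growth models with a wall: Borodin--Kuan \cite{BK} obtained the case $\beta=-1/2$, and Cerenzia \cite{C} the case $\beta=1/2$. Cerenzia and Kuan \cite{CK} (2016) reached every $\beta>-1$ by introducing the Jacobi growth process. This paper gives a short proof of their limit theorem, of the determinantal formula on which it rests, and of their companion limit at a finite distance from the wall.

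The proof in \cite{CK} builds measures on partitions from BC--type polynomials. It shows that certain determinantal transition matrices are stochastic and intertwined, couples them as in Borodin--Ferrari \cite{BF}, and identifies the generator of the coupling. It then applies the Eynard--Mehta theorem and resums a biorthogonal expansion. Assiotis \cite{A} proves the determinantal formula for much more general rates. He obtains the intertwinings from coalescing flows, and again uses multivariate polynomials and biorthogonalization. Kuan \cite{K} recently extended the Pearcey limit to other initial conditions, relying on the argument of \cite{CK} for the kernel.

We describe the model in coordinates that make the rules the same on all levels. A \emph{site} is a point $(s,n)\in\Z_{\geq0}\times\Z_{>0}$. Its \emph{level} is $n$, and its \emph{position} is
\[
y=2s\quad(n\text{ odd}),\qquad y=2s+1\quad(n\text{ even}).
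\]
We also write $[y,n]$ for this site. Level $n$ carries $r_n:=\lfloor (n+1)/2\rfloor$ particles. Their positions $y^n_1>\dots>y^n_{r_n}$ form a \emph{pattern}, meaning that
\[
y^{n+1}_{k+1}<y^n_k<y^{n+1}_k,
\]
where each inequality is imposed whenever its entries exist. At time $\gamma=0$ the pattern is \emph{densely packed}: $y^n_k=n+1-2k$. Fix $\alpha,\beta>-1$, put $c_0:=0$ and $c_1:=2(\alpha+1)/(\alpha+\beta+2)$, and for $s\geq1$ put
\begin{equation}\label{rates}
c_{2s}:=\frac{2s(s+\beta)}{(2s+\alpha+\beta)(2s+\alpha+\beta+1)},\qquad
c_{2s+1}:=\frac{2(s+\alpha+1)(s+\alpha+\beta+1)}{(2s+\alpha+\beta+1)(2s+\alpha+\beta+2)}.
\end{equation}
Using independent exponential clocks, a particle at $y$ attempts to jump to $y+2$ at rate $c_{y+1}$ and to $y-2$ at rate $c_y$. An attempt to reach $y\pm2$ is \emph{blocked} if the level below has a particle at $y\pm1$, and succeeds otherwise. If it succeeds and the level above has a particle at $y\pm1$, that particle is \emph{pushed} two units in the same direction, and may push another in turn. This is the \emph{Jacobi growth process}.

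The proof has three steps.
\begin{enumerate}
\item Reversing time with respect to a product weight exchanges ``above'' and ``below'' in the rules. The top level then moves autonomously, and a single determinant solves the forward equation. No multivariate orthogonal polynomials, positivity estimates or couplings are needed.
\item Row operations show that any function satisfying two linear relations is a correlation kernel for the holes. The double integral satisfies the first by telescoping, and the second because its integrand decays at infinity. There is no biorthogonal system to find or resum.
\item We shrink the contour to a circle centered at $1$. The large factor in the contour variable then has exactly Gaussian modulus, and one pair of estimates serves for both limits.
\end{enumerate}

The statements, the weights and the formula for the fixed--time law are those of \cite{CK}; we verify these formulas and do not claim to discover them. Checking a measure by guessing the reversed chain is a classical device for stationary laws \cite{Ke}, and FitzGerald \cite[Section 5]{F} applies it to a stationary push--block array. Step 1 is a non--stationary version. Related generator computations appear in Warren--Windridge \cite{WW} and Toninelli \cite{T}. The criterion in Step 2, which we prove in full, is a form of the Eynard--Mehta theorem (compare \cite{BR}). Testing a contour integral against local relations is familiar from inverse Kasteleyn matrices; see for instance \cite[Theorem 6.1]{P}.

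\section{Jacobi Polynomials}

We use the following classical facts \cite[Chapter 4]{S}. For $a>-1$, the Jacobi polynomials
\begin{equation}\label{series}
P^{(a,\beta)}_s(x)=(-1)^s\,\frac{\Gamma(s+\beta+1)}{s!}\sum_{k=0}^s\frac{(-s)_k\,(s+a+\beta+1)_k}{k!\,\Gamma(k+\beta+1)}\Big(\frac{1+x}{2}\Big)^k
\end{equation}
are orthogonal on $[-1,1]$ for the weight $(1-x)^a(1+x)^\beta$, with squared norms
\begin{equation}\label{norm}
\frac{2^{a+\beta+1}\,\Gamma(s+a+1)\Gamma(s+\beta+1)}{(2s+a+\beta+1)\,s!\,\Gamma(s+a+\beta+1)}.
\end{equation}
Here $(b)_k$ is the rising factorial, and a product $b\,\Gamma(b)$ is always read as $\Gamma(b+1)$. With $P_{-1}:=0$, there are two contiguous relations \cite[22.7.18 and 22.7.15]{AS}:
\begin{equation}\label{contiguous}
\begin{aligned}
(s+\alpha+\beta+1)P_s^{(\alpha+1,\beta)}-(s+\beta)P_{s-1}^{(\alpha+1,\beta)}&=(2s+\alpha+\beta+1)P_s^{(\alpha,\beta)},\\
(s+1)P_{s+1}^{(\alpha,\beta)}-(s+\alpha+1)P_s^{(\alpha,\beta)}&=\tfrac12(2s+\alpha+\beta+2)(x-1)P_s^{(\alpha+1,\beta)}.
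\end{aligned}
\end{equation}

Let $\alpha_n:=\alpha$ for odd $n$ and $\alpha_n:=\alpha+1$ for even $n$. Define a measure on $[-1,1]$ by
\[
d\mu_n(x):=\frac{(1-x)^{\alpha_n}(1+x)^\beta}{2^{\alpha+\beta+1}\Gamma(\alpha+1)}\,dx .
\]
We merge the two families of polynomials into one sequence, indexed by position:
\[
Q_{2s}:=\frac{s!\,\Gamma(\alpha+1)}{\Gamma(s+\alpha+1)}P_s^{(\alpha,\beta)},\qquad
Q_{2s+1}:=\frac{\Gamma(s+\alpha+\beta+2)}{\Gamma(s+\beta+1)}P_s^{(\alpha+1,\beta)},\qquad Q_{-1}:=0.
\]
In particular $Q_0=1$. By \eqref{norm}, any two positions $y,z$ of level $n$ satisfy
\begin{equation}\label{orth}
w_y\int Q_yQ_z\,d\mu_n=\delta_{yz},
\end{equation}
where the positive weights $w_y$ are
\begin{align*}
w_{2s}&:=\frac{(2s+\alpha+\beta+1)\Gamma(s+\alpha+\beta+1)\Gamma(s+\alpha+1)}{s!\,\Gamma(\alpha+1)\Gamma(s+\beta+1)},\\
w_{2s+1}&:=\frac{(2s+\alpha+\beta+2)\,s!\,\Gamma(\alpha+1)\Gamma(s+\beta+1)}{2\,\Gamma(s+\alpha+\beta+2)\Gamma(s+\alpha+2)}.
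\end{align*}
They grow at most polynomially. In the notation of \cite{CK}, $Q_y=\bar{\bar P}^{(\alpha_n)}_s$ and $w_yQ_y=\bar P^{(\alpha_n)}_s$.

\section{Statement of main theorems}

For distinct sites $p_1,\dots,p_k$, let $\rho^\gamma_k(p_1,\dots,p_k)$ be the probability that all of them are occupied at time $\gamma$. Let $\rho^{\gamma,k}_\Delta(p_1,\dots,p_k)$ be the probability that all of them are empty. The following are Theorems 2.1--2.3 of \cite{CK}, read as explained in Remark \ref{reading}. They hold for all $\alpha,\beta>-1$.

\begin{thm}\label{kernel}
For every $\gamma\geq0$ we have $\rho^\gamma_k(p_1,\dots,p_k)=\det[K(p_i,p_j)]_{i,j=1}^k$, where for $p=[y,n]$ and $q=[z,m]$
\begin{equation}\label{K}
\begin{aligned}
K(p,q):={}&\frac{w_y}{2\pi i}\int\!\oint e^{\gamma(x-u)}\frac{(1-x)^{r_n}}{(1-u)^{r_m}}\,\frac{Q_y(x)Q_z(u)}{x-u}\,du\,d\mu_n(x)\\
&+1_{(n\geq m)}\,w_y\int(1-x)^{r_n-r_m}Q_y(x)Q_z(x)\,d\mu_n(x).
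\end{aligned}
\end{equation}
The $u$--contour winds once counterclockwise around $[-1,1]$.
\end{thm}

For $-1\leq x_0<1$, the \emph{discrete Jacobi kernel} is
\[
\mc J(p,q\,|\,x_0):=w_y\int\big[1_{(n\geq m)}-1_{(x\leq x_0)}\big](1-x)^{r_n-r_m}Q_y(x)Q_z(x)\,d\mu_n(x).
\]

\begin{thm}[Discrete Jacobi limit]\label{jacobi}
Let $\tau,\eta>0$, and let $N\to\infty$ with $\gamma\sim\tau N$. Let $p_i=(s_i,n_i)$ be distinct sites with $s_i$ fixed, $r_{n_i}\sim\eta N$ and $n_i-n_j$ bounded. If $\eta/\tau<2$, then
\[
\rho^\gamma_k(p_1,\dots,p_k)-\det[\mc J(p_i,p_j\,|\,1-\eta/\tau)]_{i,j=1}^k\to0 .
\]
If $\eta/\tau\geq2$, then $\rho^\gamma_k(p_1,\dots,p_k)\to1$.
\end{thm}

The determinant here does not depend on $N$ when the parities and differences of the $n_i$ are fixed. Next, let $J_\beta$ and $I_\beta$ be the Bessel and modified Bessel functions of the first kind. The \emph{hard--edge Pearcey kernel} $L^\beta$ is given by
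\begin{multline*}
\Big(\frac xy\Big)^{\beta/2}L^\beta(s,x;t,y)=-\frac{1_{(t>s)}}{t-s}\exp\Big(-\frac{x+y}{t-s}\Big)I_\beta\Big(\frac{2\sqrt{xy}}{t-s}\Big)\\
+\frac{2}{\pi i}\int_{\mc C}dv\int_0^\infty du\,\Big(\frac uv\Big)^\beta\frac{uv}{v^2-u^2}\,\frac{e^{v^4/2+sv^2}}{e^{u^4/2+tu^2}}\,J_\beta(2\sqrt y\,u)J_\beta(2\sqrt x\,v),
\end{multline*}
where $\mc C$ runs along rays from $e^{i\pi/4}\infty$ to $0$ and on to $e^{-i\pi/4}\infty$.

\begin{thm}[Hard--edge Pearcey limit]\label{pearcey}
Let $N\to\infty$ with $\gamma\sim N/2$. Let $p_i=(s_i,n_i)$ be distinct sites with
\[
\frac{s_i}{N^{1/4}}\to\nu_i>0,\qquad \frac{r_{n_i}-2\gamma}{\sqrt N}\to\sigma_i\in\mathbb R,
\]
such that $n_i=n_j$ whenever $(\sigma_i,\nu_i)=(\sigma_j,\nu_j)$. Then
\[
N^{k/4}\rho^{\gamma,k}_\Delta(p_1,\dots,p_k)\to\det\big[2\sqrt{\nu_i\nu_j}\,L^\beta(\sigma_i,\nu_i^2;\sigma_j,\nu_j^2)\big]_{i,j=1}^k .
\]
\end{thm}

\begin{remark}\label{reading}
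Three details differ from the arXiv text of \cite{CK}. First, the two indicators in $\mc J$ are added there. This is a misprint: the proof in \cite{CK} and the kernel of \cite{BK} have the minus sign. Second, \cite{CK} centers $r_{n_i}$ at $N$, which presupposes $\gamma=N/2+o(\sqrt N)$. In that case the two centerings agree. Third, the condition on coinciding limit points is not stated there. Remark \ref{necessary} shows that neither of the last two provisos can be dropped. The version in \cite[Theorem 2]{K} takes $\gamma=N/2$ and assumes more, namely $n_i=n_j$ whenever $\sigma_i=\sigma_j$.
\end{remark}

Section \ref{ancillary} records three facts about the polynomials $Q_y$. Sections \ref{markov}, \ref{determinantal} and \ref{asymptotics} carry out the three steps described above. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Some ancillary results}\label{ancillary}

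\begin{lemma}\label{identities}
We have $c_y=1/(w_{y-1}w_y)$ for $y\geq1$, and for $y\geq0$
\begin{equation}\label{difference}
Q_{y+1}(x)-Q_{y-1}(x)=\begin{cases}w_yQ_y(x),&y\text{ even},\\ (x-1)\,w_yQ_y(x),&y\text{ odd}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The Gamma functions cancel in $w_{y-1}w_y$, leaving $1/c_y$. To get \eqref{difference}, multiply the two lines of \eqref{contiguous} by $\Gamma(s+\alpha+\beta+1)/\Gamma(s+\beta+1)$ and $s!\,\Gamma(\alpha+1)/\Gamma(s+\alpha+2)$ respectively. The case $y=0$ reads $Q_1=w_0$, which holds by definition.
\end{proof}

Thus a jump from $y$ to $y\pm2$ is attempted at rate $1/(w_yw_{y\pm1})$. Let $\mc L$ be the generator of the particle on level $1$:
\[
\mc Lf(y):=c_{y+1}\big(f(y+2)-f(y)\big)+c_y\big(f(y-2)-f(y)\big),\qquad y=0,2,4,\dots
\]
By Lemma \ref{identities}, the matrix $w_y\mc L(y,z)$ is symmetric. Moreover $y\mapsto Q_y(u)$ is an eigenfunction:
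\begin{equation}\label{eigen}
\mc LQ_y(u)=(u-1)\frac{Q_{y+1}(u)-Q_{y-1}(u)}{w_y}=(u-1)Q_y(u).
\end{equation}
For $j\geq0$ and even $y$, define $\Psi_j(y):=(\mc L^je^{\gamma\mc L})(0,y)$.

\begin{lemma}\label{psi}
Locally uniformly in $u\in\C$ and $\gamma\geq0$, the sequence $Q_y(u)$ grows at most exponentially in $y$, the sequence $\Psi_j(y)$ decays faster than any exponential, and
\begin{equation}\label{generating}
\sum_{y\text{ even}}\Psi_j(y)Q_y(u)=(u-1)^je^{\gamma(u-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The rates $c_y$, $y\geq1$, are bounded above and away from $0$. So the recurrence \eqref{eigen} bounds $Q_y(u)$ for even $y$, and \eqref{difference} then bounds it for odd $y$. Next, $\mc L^k(0,y)$ vanishes for $y>2k$, and $\sum_y|\mc L^k(0,y)|\leq C^k$. Hence for every $R\geq1$
\[
\sum_{k\geq0}\frac{\gamma^k}{k!}\sum_y|\mc L^{j+k}(0,y)|R^y\leq(CR^2)^je^{\gamma CR^2}.
\]
This proves the decay and lets us apply \eqref{eigen} term by term.
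\end{proof}

The last fact is the Mehler--Heine formula \cite[Theorem 8.1.1]{S}, together with a global bound. For a site $(s,n)=[y,n]$, put
\begin{equation}\label{tilde}
\tilde Q_y(\xi):=(-1)^s\Big(\frac{2^{\alpha_n-\alpha}w_y}{\Gamma(\alpha+1)}\Big)^{1/2}Q_y(2\xi-1),\qquad
\hat Q_y(\xi):=N^{-(2\beta+1)/8}\,\tilde Q_y\big(\xi/\sqrt N\big).
\end{equation}
By \eqref{orth}, the $\tilde Q_y$ of level $n$ are orthonormal on $[0,1]$ for the weight $\xi^\beta(1-\xi)^{\alpha_n}$.

\begin{lemma}\label{MH}
If $s/N^{1/4}\to\nu>0$, then for all $\xi\in\C$
\[
\hat Q_y(\xi)\to j_\nu(\xi):=\sqrt{2\nu}\,\xi^{-\beta/2}J_\beta(2\nu\sqrt\xi),\qquad |\hat Q_y(\xi)|\leq Ce^{C\sqrt{|\xi|}},
\]
with $C$ independent of $N$ and $\xi$.
\end{lemma}

\begin{proof}
By \eqref{series} and \eqref{norm},
\[
\hat Q_y(\xi)=\big(\sqrt2\,\nu^{\beta+1/2}+o(1)\big)\sum_{k=0}^s\frac{(-s)_k(s+\alpha_n+\beta+1)_k}{N^{k/2}}\cdot\frac{\xi^k}{k!\,\Gamma(k+\beta+1)},
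\]
where the prefactor does not depend on $\xi$. The first fraction tends to $(-\nu^2)^k$ and is at most $C^k$ in modulus. Also $1/(k!\,\Gamma(k+\beta+1))\leq C^{k+1}/(2k)!$. This gives the bound, and the termwise limit is the power series of $j_\nu$.
\end{proof}

\section{Multilevel Markov process}\label{markov}

Fix an odd number $M=2r-1$. The first $M$ levels form a Markov chain with bounded rates on patterns of depth $M$. Denote its generator by $\mc A$, and give a pattern $Y$ the weight
\[
W(Y):=\prod_{n=1}^M\prod_{k=1}^{r_n}w_{y^n_k}.
\]

\subsection{Time reversal}

\begin{proposition}\label{reversal}
Let $F$ be a function of $r$ nonnegative even integers that vanishes when two of them coincide. Evaluate it on a pattern through the top row. Then
\[
\sum_{Y'}W(Y')F(Y')\mc A(Y',Y)=W(Y)\sum_{k=1}^r(\mc L_kF)(Y),
\]
where $\mc L_k$ is $\mc L$ acting on the $k$th variable.
\end{proposition}

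\begin{proof}
Define the \emph{inverted} chain, with generator $\hat{\mc A}$, as follows. The clocks are unchanged, but a particle is blocked by the level above and pushes the level below. On level $M$, attempts to jump onto an occupied site are suppressed. Let $\kappa(Y)$ be the total rate of these suppressed attempts.

Both chains stay on patterns. Indeed, particles at $y$ and $y+2$ on one level are separated by a particle at $y+1$ on each adjacent level. A particle at $1$ has a particle at $0$ on both adjacent levels, which exist because $M$ is odd. So in either chain a particle that is free to jump lands on a vacant nonnegative position. A pushed particle passes over the position where its pusher lands. That position was vacant, so the pushed particle is itself free to jump. Finally, blocking and pushing prevent particles on adjacent levels from changing order.

\emph{Off--diagonal entries.} A transition $Y\to Y'$ of the original chain adds $2\epsilon$, where $\epsilon=\pm1$, to the positions of a string of particles
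\[
[y,n],\ [y+\epsilon,n+1],\ \dots,\ [y+k\epsilon,n+k],\qquad k\geq0 .
\]
Conversely, any two patterns related in this way form a transition: the interlacing of $Y'$ says that the lowest particle is not blocked and the highest has nothing to push. For the same reason, the reverse moves $Y'\to Y$ are exactly the transitions of the inverted chain. They are initiated by the highest particle of the string. Therefore
\[
\mc A(Y,Y')=\frac1{w_yw_{y+\epsilon}},\qquad \hat{\mc A}(Y',Y)=\frac1{w_{y+(k+1)\epsilon}\,w_{y+(k+2)\epsilon}} .
\]
The product $W(Y')/W(Y)=\prod_{j=0}^k w_{y+(j+2)\epsilon}/w_{y+j\epsilon}$ telescopes to the ratio of these two rates. So
\[
W(Y)\mc A(Y,Y')=W(Y')\hat{\mc A}(Y',Y)\qquad\text{for all }Y\neq Y'.
\]

\emph{Diagonal entries.} Consider two particles on adjacent levels, at positions $y-1$ and $y$ in either order. In the original chain the lower one blocks one clock of the upper one. In the inverted chain the upper one blocks one clock of the lower one. Both clocks have rate $c_y$, and each blocked clock comes from exactly one such pair. Hence $\mc A(Y,Y)=\hat{\mc A}(Y,Y)-\kappa(Y)$.

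The left side of the proposition is therefore $W(Y)(\hat{\mc A}F-\kappa F)(Y)$. In the inverted chain the top row moves only by its own clocks, so $\hat{\mc A}F$ collects the terms of $\sum_k\mc L_kF$ that come from jumps to vacant sites. The remaining terms add up to $-\kappa F$, since $F$ vanishes after a jump to an occupied site.
\end{proof}

\subsection{Fixed--time distribution}

\begin{corollary}\label{law}
There is a constant $Z\neq0$ such that the first $M$ levels at time $\gamma$ have law $P_\gamma/Z$, where
\[
P_\gamma(Y):=\det\big[\Psi_{r-j}(y^M_k)\big]_{j,k=1}^r\ \prod_{n<M}\prod_{k=1}^{r_n}w_{y^n_k}.
\]
\end{corollary}

\begin{proof}
Write $P_\gamma=WF$, where $F(y_1,\dots,y_r):=\det[\Psi_{r-j}(y_k)/w_{y_k}]$. Since $w_y\mc L(y,z)$ is symmetric, $\partial_\gamma(\Psi_j/w)=\mc L(\Psi_j/w)$. Hence $\partial_\gamma F=\sum_k\mc L_kF$, and Proposition \ref{reversal} gives the forward equation $\partial_\gamma P_\gamma=P_\gamma\mc A$.

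At $\gamma=0$ we have $\Psi_j(y)=0$ for $y>2j$, and $\Psi_j(2j)>0$. So $P_0(Y)\neq0$ exactly when the top row is $(2r-2,\dots,2,0)$, and this forces $Y$ to be densely packed. Let $Z$ be the value of $P_0$ there.

All positions are at most $y^M_1$, so by Lemma \ref{psi} the function $P_\gamma$ is bounded, locally uniformly in $\gamma$. The entries of $\mc A$ are bounded, and so is the number of nonzero entries in a column. By Gronwall's inequality in the supremum norm, the forward equation has only one such solution for given initial data.
\end{proof}

\section{Determinantal correlations}\label{determinantal}

\subsection{Probabilities of holes}

Add an auxiliary level $0$, with odd positions and $r_0=0$. For a function $f$ on the sites of levels $0,\dots,M$, define
\[
(Tf)[y,n]:=\sum_{z<y}w_z\,f[z,n-1]\qquad(1\leq n\leq M),
\]
where $z$ runs over the positions of level $n-1$, and set $Tf:=0$ on level $0$. Let $\mc F$ be the space of functions that vanish on level $0$ and grow at most exponentially. The operator $T$ preserves $\mc F$ and is nilpotent, so $G:=(1-T)^{-1}=1+T+T^2+\cdots$ exists. For $1\leq i,j\leq r$, let $e_i$ be the indicator of level $2i-1$, and let
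\[
\ell_j(f):=\sum_{y\text{ even}}\Psi_{r-j}(y)\,f[y,M].
\]
Write $\delta_p$ for the indicator of the site $p$.

\begin{proposition}\label{criterion}
Let $S$ be a finite set of sites on levels $1,\dots,M-1$. Suppose that for each $p\in S$ a function $h_p\in\mc F$ satisfies
\[
\text{\rm(a)}\ \ (1-T)h_p\in\delta_p+\operatorname{span}(e_1,\dots,e_r),\qquad
\text{\rm(b)}\ \ \ell_1(h_p)=\dots=\ell_r(h_p)=0 .
\]
Then $\mathbb P(S\text{ is empty at time }\gamma)=\det[h_p(q)]_{p,q\in S}$.
\end{proposition}

\begin{proof}
Define $f_i\in\mc F$ level by level, by $f_i=0$ on $S$ and $f_i=Tf_i+e_i$ off $S$. It vanishes below level $2i-1$. We claim that for positions $y_1>\dots>y_{r_n}$ of level $n$,
\begin{equation}\label{sum}
\det\big[f_i[y_k,n]\big]_{i,k=1}^{r_n}=\sum_Y\ \prod_{m<n}\prod_{k=1}^{r_m}w_{y^m_k},
\end{equation}
where $Y$ runs over the patterns of depth $n$ that have this top row and avoid $S$.

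Both sides vanish if the row meets $S$, and the case $n=1$ is clear. Otherwise subtract column $k+1$ from column $k$, for $k=1,\dots,r_n-1$ in turn. For $i,k\leq r_{n-1}$ the entry becomes
\[
\sum_{y_{k+1}<z<y_k}w_z\,f_i[z,n-1],\qquad\text{where }y_{r_n+1}:=-1 .
\]
If $n$ is even, these are all the entries. If $n$ is odd, the last row has become $(0,\dots,0,1)$, so the last row and column can be deleted. Expanding multilinearly gives a sum over the interlacing rows of level $n-1$, and \eqref{sum} follows by induction.

Corollary \ref{law}, equation \eqref{sum} for $n=M$, and the Cauchy--Binet formula now give
\[
Z\cdot\mathbb P(S\text{ is empty})=\det[\ell_j(f_i)]_{i,j=1}^r .
\]
All sums converge absolutely by Lemma \ref{psi}. The same identity for the empty set in place of $S$ reads $Z=\det[\ell_j(Ge_i)]$.

For a list of $|S|+r$ functions $f$, let $D$ be the determinant with rows $(f|_S,\ell_1(f),\dots,\ell_r(f))$. By construction, $f_i-Ge_i$ is a combination of the $G\delta_p$, $p\in S$. By (a), $h_p-G\delta_p$ is a combination of the $Ge_i$. Row operations therefore give
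\[
D\big((G\delta_p)_p,(f_i)_i\big)=D\big((G\delta_p)_p,(Ge_i)_i\big)=D\big((h_p)_p,(Ge_i)_i\big).
\]
The left side equals $\det[\ell_j(f_i)]$, because $f_i|_S=0$ and the matrix $[G\delta_p(q)]$ is unitriangular when $S$ is ordered by level. By (b), the right side equals $Z\det[h_p(q)]$.
\end{proof}

\subsection{Verification of the correlation kernel}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $S$ be a finite set of sites, and take $M$ larger than all their levels. On levels $0,\dots,M$ define
\[
g_u[z,m]:=(u-1)^{-r_m}Q_z(u).
\]
By \eqref{difference} the sum $Tg_u$ telescopes. Its boundary term comes from $Q_{-1}=0$ on even levels and from $Q_0=1$ on odd levels. Thus
\begin{equation}\label{telescope}
(1-T)g_u=\sum_{i=1}^r(u-1)^{-i}e_i\qquad\text{on levels }1,\dots,M.
\end{equation}
For $p=[y,n]\in S$ put $d\omega(x):=w_yQ_y(x)(x-1)^{r_n}d\mu_n(x)$. For $q=[z,m]$ with $0\leq m\leq M$, put
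\[
h_p(q):=\int\bigg[\frac1{2\pi i}\oint\frac{e^{\gamma(x-u)}}{u-x}\,g_u(q)\,du-1_{(m<n)}\,g_x(q)\bigg]d\omega(x).
\]
Orthogonality \eqref{orth} says that
\begin{equation}\label{delta}
\int 1_{(m=n)}\,g_x(q)\,d\omega(x)=\delta_p(q).
\end{equation}
Comparing with \eqref{K}, we get $h_p(q)=(-1)^{r_n-r_m}\big(\delta_p(q)-K(p,q)\big)$ for $m\geq1$. For $m=0$ the function $g_u(q)$ is a polynomial in $u$, so the bracket vanishes by Cauchy's formula. Together with Lemma \ref{psi}, this shows $h_p\in\mc F$.

To check (a), apply $1-T$ under the integrals. By \eqref{telescope}, the contour integral contributes a combination of the $e_i$. For the other term, on levels $1,\dots,M$,
\[
-(1-T)\big(1_{(m<n)}g_x\big)=1_{(m=n)}g_x-1_{(m\leq n)}(1-T)g_x=1_{(m=n)}g_x-\sum_{i\leq r_n}(x-1)^{-i}e_i .
\]
Every term on the right is $\omega$--integrable, and \eqref{delta} gives (a).

To check (b), note that $\ell_j(g_u)=(u-1)^{-j}e^{\gamma(u-1)}$ by \eqref{generating}, with uniform convergence on the contour. Since $M>n$,
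\[
\ell_j(h_p)=\int e^{\gamma(x-1)}\bigg[\frac1{2\pi i}\oint\frac{du}{(u-x)(u-1)^j}\bigg]d\omega(x).
\]
The inner integral is zero, because the contour encloses both poles and the integrand is $O(u^{-2})$ at infinity.

The signs $(-1)^{r_n-r_m}$ cancel in determinants, so Proposition \ref{criterion} yields
\begin{equation}\label{holes}
\rho^{\gamma,k}_\Delta(p_1,\dots,p_k)=\det[\delta_{ij}-K(p_i,p_j)]_{i,j=1}^k .
\end{equation}
By inclusion--exclusion, all of $S$ is occupied with probability $\sum_{S'\subset S}(-1)^{|S'|}\det(1-K)|_{S'}=\det K|_S$.
\end{proof}

\section{Edge asymptotic analysis}\label{asymptotics}

Let $0<R\leq2$ and $x_0:=1-R$. For each $x\neq x_0$, shrink the contour in \eqref{K} to the circle $|u-1|=R$. The pole $u=x$ is crossed exactly when $x<x_0$. This gives the identity
\begin{equation}\label{split}
K(p,q)=\mc J(p,q\,|\,x_0)-A_R(p,q),
\end{equation}
where
\[
A_R(p,q):=\frac{w_y}{2\pi i}\int\!\oint_{|u-1|=R}e^{\gamma(x-u)}\frac{(1-x)^{r_n}}{(1-u)^{r_m}}\,\frac{Q_y(x)Q_z(u)}{u-x}\,du\,d\mu_n(x).
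\]
Fix $0<\lambda<\min(1,\beta+1)$. For $u$ on the circle and $x\in[-1,1]$,
\begin{equation}\label{circle}
\operatorname{Re}(u-x_0)=\frac{|u-x_0|^2}{2R},\qquad |u-x|\geq\tfrac12\,|x-x_0|^{\lambda}\,|u-x_0|^{1-\lambda}.
\end{equation}
The equality is the equation of the circle. For the inequality, note that $x_0$ is a point of the circle nearest to $x$. So $|x-x_0|\leq|u-x|$, and hence also $|u-x_0|\leq2|u-x|$. In particular $A_R$ converges absolutely.

\subsection{Finite distance from the wall}

\begin{proof}[Proof of Theorem \ref{jacobi}]
Let $p=[y,n]$ and $q=[z,m]$ be among the $p_i$, and take $R:=\min(r_n/\gamma,2)$. Then $x_0\to x_*:=\max(1-\eta/\tau,-1)<1$. The maximum of $e^{\gamma x}(1-x)^{r_n}$ on $[-1,1]$ is attained at $x_0$, so on the circle
\[
\Big|e^{\gamma(x-u)}\frac{(1-x)^{r_n}}{(1-u)^{r_n}}\Big|\leq e^{-\gamma\operatorname{Re}(u-x_0)}.
\]
The factor $w_yQ_y(x)Q_z(u)(1-u)^{r_n-r_m}$ is bounded. Writing $u=1-Re^{i\theta}$ and using \eqref{circle},
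\[
|A_R(p,q)|\leq C\int|x-x_0|^{-\lambda}\,d\mu_n(x)\int_{-\pi}^{\pi}e^{-cN\theta^2}|\theta|^{\lambda-1}\,d\theta=O(N^{-\lambda/2}).
\]
The $x$--integral is bounded because $x_0$ stays away from $1$ and, when $\beta<0$,
\[
(1+x)^\beta|x-x_0|^{-\lambda}\leq(1+x)^{\beta-\lambda}+|x-x_0|^{\beta-\lambda}.
\]
The kernel $\mc J$ is continuous in $x_0$, and only finitely many triples $(y,z,n-m)$ occur. So \eqref{split} gives $K(p,q)-\mc J(p,q\,|\,x_*)\to0$, with both terms bounded. If $x_*=-1$, then by \eqref{orth} the matrix $[\mc J(p_i,p_j\,|\,x_*)]$ is unitriangular when the sites are ordered by level, and its determinant is $1$.
\end{proof}

\subsection{Hard--edge Pearcey kernel}

\begin{proof}[Proof of Theorem \ref{pearcey}]
Let $p=[y,n]$ and $q=[z,m]$ be among the $p_i$, with limit parameters $(\sigma,\nu)$ and $(\sigma',\nu')$. Take $R=2$ in \eqref{split}, and substitute $1+x=2\xi/\sqrt N$ and $1+u=2\zeta/\sqrt N$. Put $\chi(p):=(-1)^{\lfloor y/2\rfloor}2^{r_n+\alpha_n/2}\sqrt{w_y}$. By \eqref{orth} and \eqref{tilde},
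\[
N^{1/4}\,\frac{\chi(q)}{\chi(p)}\,\big(\delta_p(q)-K(p,q)\big)=A-B,
\]
where
\begin{align*}
A&:=\frac1{2\pi i}\int_0^{\sqrt N}\!\!\oint\frac{e^{2\gamma\xi/\sqrt N}(1-\xi/\sqrt N)^{r_n+\alpha_n}}{e^{2\gamma\zeta/\sqrt N}(1-\zeta/\sqrt N)^{r_m}}\,\hat Q_y(\xi)\hat Q_z(\zeta)\,\frac{\xi^\beta\,d\zeta\,d\xi}{\zeta-\xi},\\
B&:=1_{(n>m)}\int_0^{\sqrt N}(1-\xi/\sqrt N)^{r_n-r_m+\alpha_n}\,\hat Q_y(\xi)\hat Q_z(\xi)\,\xi^\beta\,d\xi .
\end{align*}
We will show that
\begin{equation}\label{goal}
A-B\to2\sqrt{\nu\nu'}\,(\nu'/\nu)^\beta\,L^\beta(\sigma',\nu'^2;\sigma,\nu^2).
\end{equation}
Conjugation and transposition do not change determinants, so \eqref{holes} and \eqref{goal} imply the theorem.

\emph{The double integral.} The contour is $\zeta=\sqrt N(1-e^{i\theta/\sqrt N})$ with $|\theta|\leq\pi\sqrt N$. On it, $|d\zeta|=d\theta$ and $\frac2\pi|\theta|\leq|\zeta|\leq|\theta|$, and $\zeta\to-i\theta$ for fixed $\theta$.

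Consider the first fraction in the integrand, for large $N$. Its numerator is at most $e^{C\xi-\xi^2/3}$, because $\log(1-t)\leq-t-t^2/2$. By \eqref{circle}, its denominator has modulus exactly $e^{\gamma|\zeta|^2/N}$. Lemma \ref{MH} and the inequality in \eqref{circle} then bound the whole integrand by the integrable function
\[
C\,e^{-c(\xi^2+\theta^2)}\,\xi^{\beta-\lambda}\,|\theta|^{\lambda-1}.
\]
Expanding the logarithms to second order, dominated convergence gives
\begin{equation}\label{Alimit}
A\to\frac1{2\pi i}\int_0^\infty\!\int_{i\infty}^{-i\infty}\frac{e^{\zeta^2/2+\sigma'\zeta}}{e^{\xi^2/2+\sigma\xi}}\,j_\nu(\xi)j_{\nu'}(\zeta)\,\frac{\xi^\beta\,d\zeta\,d\xi}{\zeta-\xi}.
\end{equation}
With $\xi=u^2$ and $\zeta=v^2$, $v\in\mc C$, this is the double integral term of \eqref{goal}.

\emph{The single integral.} If $n\leq m$, then $B=0$. This covers $\sigma<\sigma'$ for large $N$, and by hypothesis it covers $(\sigma,\nu)=(\sigma',\nu')$. If $(r_n-r_m)/\sqrt N\to t>0$, the integrand of $B$ is bounded by $Ce^{-t\xi/2+C\sqrt\xi}\xi^\beta$, so
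\begin{equation}\label{Blimit}
B\to\int_0^\infty e^{-t\xi}j_\nu(\xi)j_{\nu'}(\xi)\,\xi^\beta\,d\xi=\frac{2\sqrt{\nu\nu'}}{t}\,e^{-(\nu^2+\nu'^2)/t}\,I_\beta\Big(\frac{2\nu\nu'}{t}\Big)=:H_t .
\end{equation}
The equality is Weber's second exponential integral \cite[\S13.31]{W} in the variable $\sqrt\xi$, valid for $\beta>-1$ and $t,\nu,\nu'>0$. This proves \eqref{goal} for $\sigma>\sigma'$. The only case left is $\sigma=\sigma'$, $\nu\neq\nu'$ and $n>m$, which is the next lemma.
\end{proof}

\begin{lemma}
If $\nu\neq\nu'$ and $0<n-m=o(\sqrt N)$, then $B\to0$.
\end{lemma}

\begin{proof}
We write $B$ as a sum over paths and compare it with \eqref{Blimit} for small $t$. Let $U$ be the symmetric matrix on $\Z_{\geq0}$ whose only nonzero entries are $U(v-1,v)=U(v,v-1)=\sqrt{c_v/2}$. For a position $z$ of level $m$, Lemma \ref{identities} and \eqref{tilde} give
\[
(1-\xi)^{r_{m+1}-r_m}\tilde Q_z(\xi)=\sum_vU(z,v)\tilde Q_v(\xi).
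\]
Iterating and using orthonormality, we obtain
\begin{equation}\label{paths}
B=N^{1/4}\,U^{n-m}(y,z).
\end{equation}
If $n-m$ is odd, splitting off one factor $U$ reduces this to two even powers, with $y$ replaced by $y\pm1$. By symmetry, it therefore suffices to treat $U^{2k}(y,z)$ with $k=o(\sqrt N)$, $z=y+2d$ and $d\sim|\nu-\nu'|N^{1/4}$.

Split each path for the nonnegative matrix $U^2$ at its last visit to $y$:
\begin{equation}\label{lastexit}
U^{2k}(y,z)=\sum_{0\leq i<k}U^{2i}(y,y)\,b_{k-i},
\end{equation}
where $b_j$ is the total weight of the $j$--step paths from $y$ to $z$ that stay above $y$ after time $0$. By \eqref{rates}, $c_v=\frac12-(-1)^v\frac{2\alpha+1}{2v}+O(v^{-2})$. So for $v\geq y$ we have $U^2(v,v)=\frac12+O(N^{-1/2})$ and $U^2(v,v+2)=\frac14+O(N^{-1/2})$. Hence $C^{-1}b^0_j\leq b_j\leq Cb^0_j$ for $j\leq\sqrt N$, where $b_j^0$ is the same quantity for the step weights $\frac14,\frac12,\frac14$. It vanishes for $j<d$, and for $j\geq d$ the reflection principle gives
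\[
b^0_j=\frac dj\binom{2j}{j+d}4^{-j},\qquad \frac{b^0_{j+1}}{b^0_j}=\frac{j(j+1/2)}{(j+1)^2-d^2}.
\]
So $b_j^0$ is nondecreasing as long as $3j/2+1\leq d^2$.

Fix $0<t<\min(1,(\nu-\nu')^2/2)$ and put $l:=\lfloor t\sqrt N\rfloor$. For large $N$ we have $k\leq l$, and \eqref{lastexit} gives $U^{2k}(y,z)\leq C\,U^{2l}(y,z)$ with $C$ independent of $t$. By \eqref{paths} and \eqref{Blimit}, applied to two levels $2l$ apart,
\[
\limsup_{N\to\infty}N^{1/4}U^{2k}(y,z)\leq CH_t .
\]
Since $I_\beta(x)=O(e^x)$ as $x\to\infty$, we have $H_t=O(t^{-1}e^{-(\nu-\nu')^2/t})$. Let $t\to0$.
\end{proof}

\begin{remark}\label{necessary}
The limiting density of holes is \eqref{Alimit} with $(\sigma',\nu')=(\sigma,\nu)$. Differentiating it in $\sigma$ cancels the denominator $\zeta-\xi$, and the derivative is asymptotic to a nonzero multiple of $\nu^{2\beta+1}$ as $\nu\to0$. So the density is not constant in $\sigma$. Changing $\gamma$ by a multiple of $\sqrt N$ shifts $\sigma$, so the centering in Theorem \ref{pearcey} matters.

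Next take the neighboring sites $p=[y+1,n+1]$ and $q=[y,n]$. By \eqref{paths}, $N^{-1/4}B\to\frac12$, so $N^{1/4}\rho^{\gamma,2}_\Delta(p,q)$ tends to half the density. Thus $N^{1/2}\rho^{\gamma,2}_\Delta(p,q)$ diverges wherever the density is nonzero, and the condition on coinciding limit points cannot be omitted.
\end{remark}

\end{document}
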